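\documentclass[12pt,a4paper]{amsart}
\usepackage{amsopn,amssymb}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\mapping}[3]{\ensuremath{{#1}:{#2}\longrightarrow{#3}}}
\newcommand{\setcomp}[2]{\ensuremath{\{{#1}\;|\;\,{#2}\}}}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\peak}{top}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Compact, fragmentable linear orders]{A short proof of the
characterisation of compact, fragmentable linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{06A05; 54D30; 54F05; 46B26}
\keywords{Fragmentability, linear order, Radon-Nikod\'{y}m compact,
scattered set}

\begin{abstract}
We give a short, elementary proof that a compact linear order is
fragmentable if and only if it is Radon-Nikod\'{y}m compact, and if
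and only if some countable union of compact, scattered subsets meets
every non-trivial closed interval at least twice. The scattered sets
are constructed directly, by repeated subdivision of intervals.
\end{abstract}

\maketitle

\section{Introduction}

Compact spaces in this note are Hausdorff and, to avoid trivialities,
the space $K$ always has at least two points. Linear orders carry the
order topology. A set is {\em scattered} if each of its non-empty
subsets has a relatively isolated point.

\begin{defn}\label{fragrn}
A pseudo-metric $d$ {\em fragments} a compact space $K$ if, for every
$\varepsilon > 0$, each non-empty subset of $K$ has a non-empty,
relatively open subset of $d$-diameter less than $\varepsilon$. The
space $K$ is called
\begin{enumerate}
\item {\em fragmentable} if some metric fragments it;
\item {\em Radon-Nikod\'{y}m compact}, or {\em RN compact}, if it is
fragmented by a metric which is lower semicontinuous on $K \times K$.
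\end{enumerate}
\end{defn}

The basic theory of these classes is due to Namioka \cite{namioka:87}
and Ribarska \cite{ribarska:87}. The two classes differ in general
\cite{osv:91}. Avil\'{e}s \cite{aviles:07} proved that a linearly
ordered, continuous image of an RN compact is RN compact, and asked
whether the same is true of every compact, fragmentable linear order.
The following answer was stated by Smith \cite[Theorem 1.3]{smith:08}.

\begin{thm}\label{main}
For a compact, linearly ordered space $K$, these conditions are
equivalent.
\begin{enumerate}
\item $K$ is fragmentable;
\item there are compact, scattered sets $L_n \subseteq K$, $n \in
\nat$, whose union $L$ contains at least two points of $[u,v]$
whenever $u,v \in K$ and $u < v$;
\item $K$ is RN compact.
\end{enumerate}
\end{thm}

Smith's argument for (1) $\Rightarrow$ (2) studies regressive maps on
the limit levels of a transfinite partition tree. Avil\'{e}s,
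Mart\'{i}nez-Cervantes, Plebanek and Todorcevic \cite{ampt:19} report
that the proof in \cite{smith:08} contains a gap, communicated to them
by its author, and they establish (1) $\Rightarrow$ (3) by another
route. For zero-dimensional $K$, they apply the pressing down lemma to
stationary subsets of $[K]^\omega$ and then invoke the
characterisation of $\sigma$-scattered orders by Ishiu and Moore
\cite{im:09}. For general $K$, they construct an embedding into a
countable product of spaces of probability measures, and use Namioka's
permanence theorems for RN compacta.

Our purpose is to prove the whole of Theorem \ref{main} from the
definitions. We need only compactness, transfinite recursion and
Urysohn's lemma. The new part is (1) $\Rightarrow$ (2), which occupies
Sections \ref{ranksection} and \ref{subdivisionsection}. A fragmenting
metric yields countably many ordinal-valued `rank functions' that
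separate points. Given one of them, we subdivide an interval so that,
two-point pieces aside, each piece either has smaller maximal rank or
attains the old maximum at both ends. Along a nested sequence of
pieces, the maximum can drop only finitely often. If each rank
function is used infinitely often, this forces the two ends of the
intersection to have the same ranks, and hence to coincide.

Counting the points used in the construction also gives
\cite[Proposition 1.5]{smith:08}, in the following form.

\begin{prop}\label{weight}
Let $\kappa$ be a regular, uncountable cardinal. If a compact,
fragmentable linear order $K$ has no well ordered or conversely well
ordered subset of cardinality $\kappa$, then its weight is less than
$\kappa$. In the case $\kappa = \omega_1$, $K$ is metrisable.
\end{prop}

The implication (3) $\Rightarrow$ (1) is trivial, and we deal with (2)
$\Rightarrow$ (3) in the rest of this section. Recall that every
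subset of a compact linear order $K$ has a supremum and an infimum,
and that a non-empty closed set contains both. By a {\em gap} of a
closed set $F \subseteq K$, we mean a closed interval $[x,y]$ of $K$
such that
$$
x < y \quad\mbox{and}\quad F \cap [x,y] \;=\; \{x,y\}.
$$
We allow $(x,y)$ to be empty. Distinct gaps of $F$ have at most an
endpoint in common. If $F$ contains $\min K$ and $\max K$, then $K
\setminus F$ is the union of the open intervals $(x,y)$, where $[x,y]$
ranges over the gaps of $F$.

The functions $f_I$ below are essentially those of \cite{smith:08},
where the idea is traced to Namioka's treatment of the extended long
line \cite[Example 3.9]{namioka:87}. In place of the separability
criterion used in \cite{smith:08}, we check Definition \ref{fragrn}
directly.

\begin{proof}[Proof of Theorem \ref{main}, (2) $\Rightarrow$ (3)]
A finite union of closed, scattered sets is closed and scattered, so
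we may suppose that the $L_n$ increase and contain $\min K$ and $\max
K$. Let $\Delta_n$ be the set of gaps of $L_n$. For $I = [x,y] \in
\bigcup_n \Delta_n$, Urysohn's lemma provides a continuous
$\mapping{f_I}{K}{[0,1]}$, equal to $0$ on $[\min K,x]$ and to $1$ on
$[y,\max K]$. Put
$$
d_n(u,v) \;=\; \sup_{I \in \Delta_n} |f_I(u) - f_I(v)|
\quad\mbox{and}\quad
d(u,v) \;=\; \sup_{n \in \nat}\, n^{-1} d_n(u,v).
$$
As a supremum of continuous pseudo-metrics, $d$ is a lower
semicontinuous pseudo-metric.

Let $u < v$. For some $n$, the set $F = L_n \cap [u,v]$ has at least
two points. If $w$ is an isolated point of $F$ then $F \setminus
\{w\}$ is closed and non-empty, so $w$ has an immediate predecessor or
successor in $F$. Hence $[u,v]$ contains some $I \in \Delta_n$, and
then $f_I(u) = 0$ and $f_I(v) = 1$. Thus $d$ is a metric.

Next, each $d_n$ fragments $K$. Let $M \subseteq K$ be non-empty and
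$\varepsilon > 0$. If $M \subseteq L_n$ then $M$ has an isolated
point, which suffices. Otherwise, there are $I = [x,y] \in \Delta_n$
and $w \in M \cap (x,y)$. Every $f_J$ with $J \in \Delta_n \setminus
\{I\}$ is constant on $I$. Therefore
$$
\setcomp{z \in (x,y)}{|f_I(z) - f_I(w)| < \varepsilon/3}
$$
is an open neighbourhood of $w$ of $d_n$-diameter less than
$\varepsilon$.

Finally, take an integer $m > \varepsilon^{-1}$. By applying the last
paragraph to $d_1,\ldots,d_m$ in turn, we shrink $M$ to a non-empty,
relatively open subset whose $d_n$-diameter is less than $\varepsilon$
for all $n \leq m$. As $n^{-1}d_n \leq m^{-1}$ for $n > m$, its
$d$-diameter is less than $\varepsilon$ too. So $d$ fragments $K$.
\end{proof}

\section{Rank functions on compact spaces}\label{ranksection}

In this section $K$ is any compact space, and the material is
standard. Lemma \ref{ranks} is the easy half of Ribarska's description
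of fragmentability by relatively open partitionings
\cite{ribarska:87}, written in terms of functions. Lemma \ref{tops} is
familiar from the case of the Cantor-Bendixson rank.

\begin{defn}
An ordinal-valued function $\rho$ on $K$ is a {\em rank function} if
the set $\setcomp{x \in K}{\rho(x) \geq \alpha}$ is closed for every
ordinal $\alpha$. Given $C \subseteq K$, we write
$$
\peak_\rho(C) \;=\; \setcomp{z \in C}{\rho(z) \geq \rho(x)
\mbox{ for all } x \in C}.
$$
\end{defn}

\begin{lem}\label{ranks}
If $K$ is fragmentable then some countable family of rank functions
separates its points.
\end{lem}

\begin{proof}
Let the metric $d$ fragment $K$, and fix $k \in \nat$. We choose open
sets $U_\alpha$ by recursion. As long as the closed set $F_\alpha = K
\setminus \bigcup_{\beta < \alpha} U_\beta$ is non-empty, take
$U_\alpha$ such that $F_\alpha \cap U_\alpha$ is non-empty and has
$d$-diameter less than $k^{-1}$. The sets $F_\alpha \cap U_\alpha$ are
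pairwise disjoint, so the process stops, and then they partition $K$.
Let $\rho$ take the value $\alpha$ on $F_\alpha \cap U_\alpha$. Since
$\rho(x) \geq \alpha$ exactly when $x \in F_\alpha$, this is a rank
function, and $\rho(x) \neq \rho(y)$ whenever $d(x,y) \geq k^{-1}$.
Now take one such function for each $k$.
\end{proof}

\begin{lem}\label{tops}
Let $\rho$ be a rank function on $K$.
\begin{enumerate}
\item If $C \subseteq K$ is closed and non-empty, then so is
$\peak_\rho(C)$.
\item If $C_1 \supseteq C_2 \supseteq \ldots$ are closed and
non-empty, then $\peak_\rho(C_{n+1}) \subseteq \peak_\rho(C_n)$ for
all large enough $n$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $\setcomp{z \in C}{\rho(z) \geq \rho(x)}$, $x \in C$, form a
chain of non-empty compact sets with intersection $\peak_\rho(C)$.
This gives (1). In (2), the maxima of $\rho$ on the sets $C_n$ exist
by (1) and form a non-increasing sequence of ordinals. This sequence
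is eventually constant, and from that stage the inclusions hold.
\end{proof}

\section{Compact linear orders and scattered subdivisions}
\label{subdivisionsection}

From here on, $K$ is a compact linear order. In \cite[Section
2]{aviles:07}, Avil\'{e}s produces examples of RN compacta by
repeatedly inserting well ordered sets between consecutive points. We
carry out a similar process inside $K$, allowing conversely well
ordered sets as well, and letting rank functions decide where the new
points go. The next lemma describes a single step.

\begin{lem}\label{subdivision}
Let $\rho$ be a rank function on $K$ and let $I = [x,y]$, where $x <
y$. There is a closed, scattered set $S(I,\rho) \subseteq I$,
containing $x$ and $y$, with the following property. If a gap of
$S(I,\rho)$ has at least three points and meets $\peak_\rho(I)$, then
both of its endpoints belong to $\peak_\rho(I)$.
\end{lem}

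\begin{proof}
By Lemma \ref{tops}, part (1), $\peak_\rho(I)$ has a least element $p$
and a greatest element $q$. We climb from $t_0 = x$ to $p$ by a
strictly increasing transfinite sequence. Given $t_\xi < p$, choose
$t_{\xi+1} \in (t_\xi,p)$ if this interval is non-empty, and put
$t_{\xi+1} = p$ otherwise. At limit stages, take suprema. The process
ends with $t_\lambda = p$ for some ordinal $\lambda \geq 0$. The set
$A = \setcomp{t_\xi}{\xi \leq \lambda}$ is a continuous, injective
image of the compact ordinal interval $[0,\lambda]$, so it is closed
and scattered. Its gaps are the intervals $[t_\xi,t_{\xi+1}]$, and
those with at least three points lie in $[x,p)$.

Descending from $y$ to $q$ in the same way, we obtain a closed,
scattered set $B \subseteq [q,y]$, containing $q$ and $y$, whose gaps
with at least three points lie in $(q,y]$. Put $S(I,\rho) = A \cup B$.
A gap of this set is a gap of $A$, a gap of $B$, or the interval
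$[p,q]$. If it has at least three points and meets $\peak_\rho(I)
\subseteq [p,q]$, then it can only be $[p,q]$.
\end{proof}

Iterating this step proves the remaining implication.

\begin{proof}[Proof of Theorem \ref{main}, (1) $\Rightarrow$ (2)]
List the rank functions from Lemma \ref{ranks} as $\rho_n$, $n \in
\nat$, with each one repeated infinitely often. Define
$$
L_1 \;=\; \{\min K,\max K\} \quad\mbox{and}\quad
L_{n+1} \;=\; L_n \cup \bigcup_{I \in \Delta_n} S(I,\rho_n),
$$
where $\Delta_n$ is the set of gaps of $L_n$. Note that $L_{n+1} \cap
I = S(I,\rho_n)$ for $I \in \Delta_n$.

Suppose that $L_n$ is closed and scattered. Then $L_{n+1}$ is closed,
because its complement is the union of the open sets $(x,y) \setminus
S(I,\rho_n)$, where $I = [x,y] \in \Delta_n$. A non-empty set $M
\subseteq L_{n+1}$ either lies in $L_n$, and so has an isolated point,
or meets $(x,y)$ for some such $I$. In the second case, $M \cap (x,y)
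\subseteq S(I,\rho_n)$ has an isolated point, which is also isolated
in $M$. By induction, every $L_n$ is compact and scattered.

Let $L = \bigcup_n L_n$ and suppose, for a contradiction, that $u < v$
and $[u,v]$ contains at most one point of $L$. If there is such a
point in $(u,v)$, we replace $v$ by it. Thus we may assume that $L$
misses $(u,v)$. Then $[u,v]$ lies in a gap $I_n = [x_n,y_n]$ of $L_n$
for every $n$, where
$$
x_n \;=\; \max\setcomp{z \in L_n}{z \leq u} \quad\mbox{and}\quad
y_n \;=\; \min\setcomp{z \in L_n}{z \geq v}.
$$
These intervals decrease, and $I_{n+1}$ is a gap of $S(I_n,\rho_n)$.
Each has at least three points, since otherwise both $u$ and $v$ would
be in $L$. The monotone sequences $(x_n)$ and $(y_n)$ converge to
points $a \leq u$ and $b \geq v$, respectively. As $a \neq b$, some
$\rho$ in our list satisfies $\rho(a) \neq \rho(b)$.

By Lemma \ref{tops}, there is $m$ such that
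$$
\varnothing \;\neq\; \peak_\rho(I_{n+1}) \;\subseteq\; \peak_\rho(I_n)
\;\subseteq\; \peak_\rho(I_m)
$$
for all $n \geq m$. In particular, $I_{n+1}$ meets $\peak_\rho(I_n)$
for these $n$. So, for each of the infinitely many $n \geq m$ with
$\rho_n = \rho$, Lemma \ref{subdivision} gives
$$
x_{n+1},\, y_{n+1} \;\in\; \peak_\rho(I_n) \;\subseteq\;
\peak_\rho(I_m).
$$
The set $\peak_\rho(I_m)$ is closed, so it contains both $a$ and $b$.
Hence $\rho(a) = \rho(b)$, contrary to the choice of $\rho$.
\end{proof}

It remains to estimate the weight.

\begin{proof}[Proof of Proposition \ref{weight}]
We keep the notation of the last proof. Each $S(I,\rho_n)$ is the
union of a well ordered set and a conversely well ordered set, so has
cardinality less than $\kappa$. A gap of $L_n$ is determined by its
left endpoint, whence $\card \Delta_n \leq \card L_n$. By induction
and the regularity of $\kappa$, we have $\card L_n < \kappa$ for all
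$n$. Since $\kappa$ is also uncountable, $\Delta = \bigcup_n \Delta_n$
has cardinality less than $\kappa$. The continuous functions $f_I$, $I
\in \Delta$, from the proof of (2) $\Rightarrow$ (3) separate points,
so they embed $K$ in $[0,1]^\Delta$. This cube has weight less than
$\kappa$, and is metrisable if $\kappa = \omega_1$.
\end{proof}

\end{document}
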